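\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\large
\title[Binary Egyptian Fractions]{A Short Proof of the Mean Value Theorem\\ for Binary Egyptian Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Huang and Vaughan for the mean number of solutions of $\frac an=\frac1{x_1}+\frac1{x_2}$, uniformly in $a$ and with a slightly smaller error term. The proof needs no Dirichlet characters, no moment estimates and no information about zeros in the critical strip.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Writing a rational number as a sum of a given number of unit fractions is an old problem, and Guy \cite{Guy} describes many of the questions to which it leads. With two unit fractions the equation is
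\begin{equation}\label{e:eq}
\frac an=\frac1{x_1}+\frac1{x_2}.
\end{equation}
Let $R(n;a)$ be the number of its solutions $(x_1,x_2)\in\mathbb N^2$, and put
$$S(N;a)=\sum_{\substack{n\le N\\(n,a)=1}}R(n;a).$$
Croot, Dobbs, Friedlander, Hetzel and Pappalardi \cite{Cro} found the asymptotic behaviour of $\sum_aS(N;a)$. The main theorem of Huang and Vaughan \cite[Theorem 1]{HV} evaluates $S(N;a)$ for each $a$ separately. We prove it in the following form.

\begin{thm}\label{t:main}
Uniformly for $N\ge4$ and $a\in\mathbb N$,
$$S(N;a)=\frac3{\pi^2a}\Bigg(\prod_{p|a}\frac{p-1}{p+1}\Bigg)N\big((\log N)^2+c_1(a)\log N+c_0(a)\big)+\Delta(N;a),$$
where
\begin{align*}
c_1(a)&=6\gamma-4\frac{\zeta'(2)}{\zeta(2)}-2+\sum_{p|a}\frac{6p+2}{p^2-1}\log p,\\
c_0(a)&=-2(\log a)^2-4(\log a)\sum_{p|a}\frac{\log p}{p-1}+O(\log2a)
\end{align*}
and
$$\Delta(N;a)\ll N^{\frac12}(\log N)^4\prod_{p|a}\big(1+p^{-1/2}\big).$$
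\end{thm}

The bound for $\Delta(N;a)$ in \cite{HV} is the larger quantity
$$N^{\frac12}(\log N)^5\frac a{\phi(a)}\prod_{p|a}\big(1-p^{-1/2}\big)^{-1},$$
and the error in $c_0(a)$ there has an extra factor $a/\phi(a)$. Our coefficients are those of the journal version of \cite{HV}, as quoted in \cite[Proposition 1]{Jia}. The arXiv version misstates both $c_1(a)$ and $c_0(a)$; see \S4.

Huang and Vaughan expand $R(n;a)$ in Dirichlet characters and move a Perron integral to the critical line. For this they need the fourth moment theorems of Ingham and Montgomery, convexity bounds for $L$--functions, and a lower bound for $|\zeta(1+it)|$. Their constant term comes from a long evaluation of $\sum_{\chi\ne\chi_0}\chi(-1)|L(1,\chi)|^2$. Later work has refined the result. Jia \cite{Jia} takes the bound for $\Delta(N;a)$ from \cite{HV} and determines $c_0(a)$ to within $O(1/\phi(a))$, using known mean squares of $L(1,\chi)$. Xiao and Zhai \cite{XZ} obtain an error term of prime number theorem type, and a power saving on the Riemann Hypothesis.

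Our aim is to simplify the proof, and we use none of the estimates just listed. The only results quoted are the formulae of Hurwitz and Stirling, Euler summation and Mellin inversion. Two observations make this possible.

First, no cancellation between the residue classes modulo $a$ is needed. The problem reduces to counting triples with $uvw\le x$ and $a\mid u+v$. Smooth this count over a relative length $1/T$, apply the functional equation in each class, and add the results trivially. Up to logarithms the error is
$$aT+\frac x{aT}.$$
The factor $a$ lost by adding over the classes is thus regained from the sparseness of the triples, and the choice $T=x^{1/2}/a$ gives $x^{1/2}$. Secondly, if $a\mid u+v$ then one of $u$ and $v$ is at least $a/2$. This remark replaces the evaluation of the mean square of $L(1,\chi)$.

The smoothing argument is Landau's \cite{Lan}, and Lemma \ref{l:osc} below is modelled on the treatment of the divisor problem in Titchmarsh \cite[\S12.2]{Tit}. A general uniform version of Landau's method is given by Lowry-Duda, Taniguchi and Thorne \cite{LTT}. Vorono\"{\i} formulae for products of Hurwitz zeta functions are due to Nakajima \cite{Nak} and to Wang and Banerjee \cite{WB}. The resemblance of the present problem to that for $d_3(n)$ was pointed out in \cite{HV}.

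In \S2 we estimate an oscillatory integral and compute a Laurent expansion. The theorem is deduced in \S3, and \S4 contains two remarks. Throughout, $s=\sigma+it$, and implied constants are absolute unless a subscript shows otherwise.

\section{Preliminary Lemmas}
\noindent For $0<\alpha\le1$ let $\zeta(s,\alpha)=\sum_{n\ge0}(n+\alpha)^{-s}$. Euler summation continues this function to $\sigma>-1$ as
$$\alpha^{-s}+\frac{(1+\alpha)^{1-s}}{s-1}+\frac{(1+\alpha)^{-s}}2+\frac{s(s+1)}2\int_1^\infty\frac{\{y\}-\{y\}^2}{(y+\alpha)^{s+2}}\,dy.$$
Its only pole there is at $s=1$, and
\begin{equation}\label{e:crude}
\zeta(s,\alpha)\ll\alpha^{-\sigma}+1+t^2\qquad(-\tfrac14\le\sigma\le2,\ |s-1|\ge1).
\end{equation}
Hurwitz's formula \cite[Theorem 12.6]{Apo} states that, for $\sigma<0$,
\begin{equation}\label{e:hur}
\zeta(s,\alpha)=\frac{\Gamma(1-s)}{(2\pi)^{1-s}}\sum_\pm e^{\pm\pi i(1-s)/2}\sum_{n=1}^\infty\frac{e^{\mp2\pi in\alpha}}{n^{1-s}}.
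\end{equation}
By Stirling's formula, for $-\frac14\le\sigma\le0$ and $t\ge1$,
\begin{equation}\label{e:sti}
\frac{\Gamma(1-s)}{(2\pi)^{1-s}}e^{\pi i(1-s)/2}=\Big(\frac t{2\pi}\Big)^{\frac12-s}e^{i(t+\pi/4)}\big(1+O(t^{-1})\big).
\end{equation}

\begin{lem}\label{l:osc}
Let $0<\eta\le\frac14$, $\alpha_1,\alpha_2,\alpha_3\in(0,1]$, $y>0$ and $Y\in\mathbb R$. Then, with $s=-\eta+it$,
$$\int_0^Y\zeta(s,\alpha_1)\zeta(s,\alpha_2)\zeta(s,\alpha_3)\frac{y^{it}}s\,dt\ll\eta^{-3}(1+|Y|)^{1+3\eta}.$$
\end{lem}

\begin{proof}
By conjugation we may take $Y\ge0$. The range $t\le1$ contributes $O(\eta^{-1})$, by \eqref{e:crude}. Let $t\ge1$. The exponential factor with the lower sign in \eqref{e:hur} has modulus $e^{-\pi t}$ times that of the other, and $\sum n^{-1-\eta}\ll\eta^{-1}$. So \eqref{e:sti} gives
$$\zeta(s,\alpha)=\Big(\frac t{2\pi}\Big)^{\frac12+\eta-it}e^{i(t+\pi/4)}\Bigg(\sum_{n=1}^\infty\frac{e^{-2\pi in\alpha}}{n^{1+\eta}}n^{it}+O\Big(\frac1{\eta t}\Big)\Bigg).$$
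Since $s^{-1}=(it)^{-1}(1+O(t^{-1}))$, the integrand is therefore
$$t^{\frac12+3\eta}\Bigg(\sum_{n=1}^\infty b_ne^{i\theta_n(t)}+O\Big(\frac1{\eta^3t}\Big)\Bigg),\qquad\theta_n(t)=3t\log\frac{et_n}t.$$
Here $t_n=2\pi(ny)^{1/3}$, the $b_n$ do not depend on $t$, and $\sum|b_n|\ll\eta^{-3}$. The $O$--term contributes $O(\eta^{-3}Y^{1/2+3\eta})$.

Suppose that $1\le U\le V\le2U$, and remove from $[U,V]$ the points within $U^{1/2}$ of $t_n$. At most two intervals remain. On each of them $\theta_n'(t)=3\log(t_n/t)$ is monotonic and has modulus $\gg U^{-1/2}$. Integrating by parts there, and estimating the removed part trivially, we get $\int_U^Ve^{i\theta_n(t)}dt\ll U^{1/2}$. A further partial integration gives
$$\int_U^Vt^{\frac12+3\eta}e^{i\theta_n(t)}\,dt\ll U^{1+3\eta}.$$
Now sum over $n$ and over the powers $U=2^j\le Y$.
\end{proof}

Next we put $\lambda=\sum_{p|a}\frac{\log p}{p-1}$ and, for $\sigma>1$,
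$$P(s)=\prod_{p|a}(1-p^{-s}),\qquad L(s)=\zeta(s)P(s),\qquad Z(s)=\sum_{\substack{u,v\ge1,\ a|u+v\\(uv,a)=1}}(uv)^{-s}.$$
Let $r$ run over the integers in $[1,a]$ coprime to $a$, and define $r'\in[1,a]$ by $r'\equiv-r\pmod a$. Then $Z$ is continued analytically by
\begin{equation}\label{e:Z}
Z(s)=a^{-2s}\sum_r\zeta(s,r/a)\zeta(s,r'/a).
\end{equation}
By Cauchy's inequality,
$$\lambda^2\le\sum_{p|a}\log p\;\sum_p\frac{\log p}{(p-1)^2}\ll\log2a,$$
and we use this without further mention. Also $(\log P)'(1)=\lambda$ and $(\log P)''(1)=-\sum_{p|a}p(p-1)^{-2}(\log p)^2\ll\log2a$. Hence
\begin{equation}\label{e:L}
L(1+z)=\frac{\phi(a)}{az}\big(1+(\gamma+\lambda)z+O(\log2a)z^2+\cdots\big),
\end{equation}
where the $O$--symbol bounds the coefficient and the dots stand for higher powers of $z$.

\begin{lem}\label{l:pole}
There is a number $\kappa=(\log a)^2+2\lambda\log a+O(\log2a)$ such that
$$Z(1+z)=\frac{\phi(a)}{a^2z^2}\big(1+2(\gamma+\lambda)z-\kappa z^2+\cdots\big).$$
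\end{lem}

\begin{proof}
Write $a^{-s}\zeta(s,r/a)=a^{-s}\zeta(s)+\beta_r(s)$, so that
$$\beta_r(s)=r^{-s}-a^{-s}+(a+r)^{-s}-(2a)^{-s}+\cdots.$$
This alternating series is analytic for $\sigma>0$, and $0\le\beta_r(1)\le1/r$. The sum $B(s)=\sum_r\beta_r(s)$ equals $\zeta(s)\big(P(s)-\phi(a)a^{-s}\big)$, whence
$$B(1)=\frac{\phi(a)}a(\lambda+\log a).$$
Multiplying out in \eqref{e:Z}, and using $L(s)=\phi(a)a^{-s}\zeta(s)+B(s)$, we find that
$$Z(s)=\frac{L(s)^2-B(s)^2}{\phi(a)}+\sum_r\beta_r(s)\beta_{r'}(s).$$
One of $r$ and $r'$ is at least $a/2$, so
$$0\le\sum_r\beta_r(1)\beta_{r'}(1)\le\frac2a\sum_r\big(\beta_r(1)+\beta_{r'}(1)\big)=\frac{4B(1)}a\ll\frac{\phi(a)}{a^2}\log2a.$$
The lemma follows on squaring \eqref{e:L}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\noindent In \eqref{e:eq} write $x_1=hu$ and $x_2=hv$ with $(u,v)=1$. The equation becomes $ahuv=n(u+v)$. As $(uv,u+v)=1$, this says that $n=uvw$ and $ah=w(u+v)$ for some $w\in\mathbb N$. Thus, when $(n,a)=1$, $R(n;a)$ counts the factorizations $n=uvw$ with $(u,v)=1$ and $a\mid u+v$. Restricting the sum $Z(s)$ to coprime pairs divides it by $L(2s)$, and the sum over $w$ gives $L(s)$. So, for $\sigma>1$,
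\begin{equation}\label{e:gen}
\sum_{(n,a)=1}\frac{R(n;a)}{n^s}=\frac{L(s)Z(s)}{L(2s)}=F(s)G(s),
\end{equation}
where $F(s)=\zeta(s)Z(s)$ and
$$G(s)=\prod_{p|a}(1-p^{-s})\prod_{p\nmid a}(1-p^{-2s})=\sum_{m=1}^\infty\frac{g(m)}{m^s},$$
say. This is the generating series of \cite[\S3]{HV}, written without characters.

The summatory function of the coefficients of $F$, and its expected main term, are
$$D(x)=\sum_{\substack{uvw\le x,\ a|u+v\\(uv,a)=1}}1,\qquad M(x)=\Res_{s=1}F(s)\frac{x^s}s.$$
We shall show that
\begin{equation}\label{e:key}
D(x)-M(x)\ll\eta^{-3}x^{\frac12+\eta}\qquad(x>0,\ 0<\eta\le\tfrac14).
\end{equation}
Put $\ell=\log2a+|\log x|$. By Lemma \ref{l:pole},
\begin{equation}\label{e:M}
|M(x)|+x|M'(x)|\ll x\ell^2/a.
\end{equation}

Suppose first that $x\le a^2$. If $u\le v$ and $u+v=ak$, then $v\ge ak/2$. Hence
$$D(x)\le2\sum_{\substack{u\le v\le x\\a|u+v}}\frac x{uv}\le\frac{4x}a\sum_{u\le x}\frac1u\sum_{k\le2x}\frac1k\ll\frac{x\ell^2}a.$$
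When $x<1$ we have $x\ell^2/a\ll x^{3/4}\le x^{1/2+\eta}$. When $1\le x\le a^2$ we have $x\ell^2/a\ll\eta^{-2}xa^{2\eta-1}\le\eta^{-2}x^{1/2+\eta}$. Together with \eqref{e:M}, this gives \eqref{e:key} for $x\le a^2$.

Now suppose that $x>a^2$, and put $T=x^{1/2}/a>1$. Fix once and for all a smooth function $\rho\ge0$ with support in $[-1,1]$ and integral $1$. Define
$$\widetilde D(X)=\int\rho(\tau)D(Xe^{\tau/T})\,d\tau,\qquad K(s)=\int\rho(\tau)e^{s\tau}\,d\tau.$$
Repeated integration by parts shows that $K(s),K'(s)\ll_j(1+|t|)^{-j}$ for $|\sigma|\le2$ and every $j\ge0$. Since $D$ is non-decreasing,
\begin{equation}\label{e:sand}
\widetilde D(xe^{-1/T})\le D(x)\le\widetilde D(xe^{1/T}).
\end{equation}
Let $X$ be either of $xe^{\pm1/T}$. By Mellin inversion,
$$\widetilde D(X)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}F(s)K(s/T)\frac{X^s}s\,ds.$$
We move the path to $\sigma=-\eta$, as \eqref{e:crude} and the decay of $K$ allow. The residue at $s=0$ is $F(0)\ll a\le x^{1/2}$, by \eqref{e:crude} and \eqref{e:Z}. By \eqref{e:M}, the residue at $s=1$ is
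$$\int\rho(\tau)M(Xe^{\tau/T})\,d\tau=M(x)+O\Big(\frac{x\ell^2}{aT}\Big)=M(x)+O\big(\eta^{-2}x^{\frac12+\eta}\big).$$
On the new path we insert \eqref{e:Z} and apply Lemma \ref{l:osc} for each $r$, with $(\alpha_1,\alpha_2,\alpha_3)=(1,r/a,r'/a)$ and $y=X/a^2\asymp T^2$. This gives
$$\Phi(Y):=\int_0^YF(s)\frac{X^s}s\,dt\ll\eta^{-3}aT^{-2\eta}(1+|Y|)^{1+3\eta}\qquad(s=-\eta+it).$$
After one integration by parts, the new path therefore contributes
$$\ll\frac1T\int_{-\infty}^\infty|\Phi(t)|\Big(1+\frac{|t|}T\Big)^{-3}dt\ll\eta^{-3}aT^{1+\eta}\le\eta^{-3}x^{\frac12+\eta}.$$
Both outer terms in \eqref{e:sand} are thus $M(x)+O(\eta^{-3}x^{1/2+\eta})$, and \eqref{e:key} is proved.

By \eqref{e:gen} we have $S(N;a)=\sum_mg(m)D(N/m)$. The series for $G$ converges absolutely for $\sigma>\frac12$. Integrating term by term around $|s-1|=\frac14$, we obtain
\begin{equation}\label{e:res}
\sum_{m=1}^\infty g(m)M(N/m)=\Res_{s=1}\frac{L(s)Z(s)}{sL(2s)}N^s.
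\end{equation}
Let $\Delta(N;a)$ be $S(N;a)$ minus this residue. By \eqref{e:key},
$$\Delta(N;a)\ll\eta^{-3}N^{\frac12+\eta}\sum_{m=1}^\infty\frac{|g(m)|}{m^{1/2+\eta}}\le\eta^{-3}N^{\frac12+\eta}\zeta(1+2\eta)\prod_{p|a}\big(1+p^{-1/2}\big).$$
The choice $\eta=1/(4\log N)$ gives the bound in the theorem.

Finally we identify \eqref{e:res} with the stated main term. The function $L(2)/L(2+2z)$ is analytic and bounded on $|z|\le\frac14$, uniformly in $a$. Hence
$$\frac{L(2)}{(1+z)L(2+2z)}=1-\Big(1+2\frac{L'(2)}{L(2)}\Big)z+O(1)z^2+\cdots,$$
where
$$\frac{L'(2)}{L(2)}=\frac{\zeta'(2)}{\zeta(2)}+\sum_{p|a}\frac{\log p}{p^2-1}\ll1.$$
Multiply this by \eqref{e:L} and by the expansion in Lemma \ref{l:pole}. With $s=1+z$ the result is
$$\frac{L(s)Z(s)}{sL(2s)}=\frac{\phi(a)^2}{a^3L(2)z^3}\Big(1+\frac{c_1}2z+\frac{c_0}2z^2+\cdots\Big),$$
where
$$c_1=6\gamma+6\lambda-2-4\frac{L'(2)}{L(2)},\qquad c_0=-2\kappa+O(\log2a).$$
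These are the coefficients in the theorem, since $\frac6{p-1}-\frac4{p^2-1}=\frac{6p+2}{p^2-1}$. The residue \eqref{e:res} is $N\big((\log N)^2+c_1\log N+c_0\big)$ multiplied by
$$\frac{\phi(a)^2}{2a^3L(2)}=\frac3{\pi^2a}\prod_{p|a}\frac{p-1}{p+1},$$
and the proof is complete. \hfill$\square$

\section{Further Comments}
\noindent The arXiv version of \cite{HV} has $(p-1)^2$ in place of $p^2-1$ in $c_1(a)$, and gives $-(\log a)^2+\lambda\log a$ as the leading terms of $c_0(a)$. Both coefficients are determined by letting $N\to\infty$ with $a$ fixed, so Theorem \ref{t:main} shows that these expressions need correcting. Our values agree with Jia's independent calculation \cite{Jia}. There is also a direct check when $a=2$. For odd $n$ we have $R(n;2)=d(n^2)$, and the series \eqref{e:gen} is
$$\frac{\zeta(s)^3}{\zeta(2s)}\cdot\frac{(1-2^{-s})^2}{1+2^{-s}}.$$
The second factor has logarithmic derivative $\frac73\log2$ at $s=1$. So $c_1(2)-c_1(1)$ equals $\frac{14}3\log2$, whereas the arXiv formula gives $14\log2$.

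The exponent $\frac12$ enters our proof twice, once in \eqref{e:key} and once as the abscissa of absolute convergence of $G$. To lower it by this route one would need both a better estimate for $D(x)$ and cancellation in the sum over $m$. The latter is a question about the zeros of $\zeta(2s)$, which the proof above avoids.

\end{document}
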